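\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{question}{Question}
\theoremstyle{remark}
\newtheorem{exmp}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\renewcommand{\L}{\mathcal{L}}
\newcommand{\Lin}{\mathsf{Lin}}
\newcommand{\LO}{\mathsf{LO}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\pw}{\trianglelefteq^{\L}}

\title[Transitivity of piecewise convex embeddability]{A short proof of the
transitivity criterion for piecewise convex embeddability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Linear orders, piecewise convex embeddability, convex sums}
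\subjclass[2020]{Primary: 06A05. Secondary: 03E05.}

\begin{document}

\begin{abstract}
A downward closed class $\L$ of linear orders determines the relation of
$\L$-convex embeddability, in which an order is cut into convex pieces indexed
by a member of $\L$ and each piece must be mapped onto a convex set. Iannella,
Marcone, Motto Ros and Weinstein proved that for classes of countable orders
this relation is transitive exactly when $\L$ is closed under convex sums, and
extended this to orders of size $\kappa$ when $\kappa^{<\kappa}=\kappa$. We give
a short elementary proof, without case distinctions, which covers all infinite
cardinals at once and so removes the hypothesis on $\kappa$. We then restate
closure under convex sums in terms of chains in products, which makes it easy to
verify in several examples.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An embedding between linear orders is \textbf{convex} if its range is a convex
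set. Convex embeddability was investigated by Iannella, Marcone, Motto Ros and
Weinstein in~\cite{IMMRWa}. In~\cite{IMMRWb} they introduced a piecewise version
of it, the relation $\pw$ of \textbf{$\L$-convex embeddability}. Here $\L$ is a
nonempty class of linear orders closed downward under embeddability, and
$A\pw C$ means that $A$ can be cut into convex pieces, indexed by a member of
$\L$, which some embedding of $A$ into $C$ maps onto convex sets.

The starting point of their theory is the criterion for $\pw$ to be a
quasi-order. They isolate a property of $\L$, called \textbf{ccs} (for
\textbf{closed under convex sums}), and show that if $\L$ consists of countable
orders, then being ccs is equivalent both to the transitivity of $\pw$ and to
its transitivity on countably infinite orders \cite[Theorem~3.9]{IMMRWb}. They
prove the analogue for orders of size $\kappa$ under the assumption
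$\kappa^{<\kappa}=\kappa$ \cite[Theorem~8.17]{IMMRWb}. The purpose of this note
is to give one short proof of both theorems, valid for every infinite $\kappa$
(Theorem~\ref{thm:main}).

That ccs implies transitivity is a direct verification, which we take
from~\cite{IMMRWb}. The work lies in the converse. The proof in~\cite{IMMRWb},
the only one known to us, tests a convex sum against $\Q$. This test recognizes
only infinite scattered sums when one works with countably infinite orders, so
finite sums, the classes of finite orders of bounded size, and the class of all
countable orders are treated separately. The remaining case uses the
classification of the convex subsets of $\Q$, a recursively built embedding into
$\Q$, and the theorem that a scattered sum of scattered orders is scattered. For
uncountable $\kappa$ the rationals are replaced by a $\kappa$-saturated order of
size $\kappa$, which is where cardinal arithmetic enters, and a further
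proposition is needed to pass to orders of size exactly $\kappa$.

None of this is needed if the target order is allowed to depend on the sum being
tested. Let $\zeta$ be the order of the integers. In the countable case our
proof consists of two observations about a linear order $M$:
\begin{itemize}[leftmargin=2pc]
\item If $M$ is a convex sum formed from two members of $\L$, then
$\zeta M\pw B\pw(\zeta+\1)M$ for some $B$, obtained by taking convex hulls
(Lemma~\ref{lem:interpolation}).
\item If $\zeta M\pw(\zeta+\1)M$, then $M\in\L$, because the added points have
no immediate successor (Lemma~\ref{lem:recovery}).
\end{itemize}
For orders of size $\kappa$ one simply replaces $\zeta=\omega^*+\omega$ by
$\omega^*+\kappa$.

Both observations have antecedents in~\cite{IMMRWb}. The pair $\zeta M$,
$(\zeta+\1)M$ appears there, for finite $M$, in the basic counterexample to
transitivity (Example~3.6), and our point is that this example extends to a
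proof of the whole theorem. The intermediate order in their proof of Theorem~3.9
is also obtained by filling in between points with the same coordinate. The
device of following one marked point in each copy of a fixed order is used in
their Proposition~4.1. Our proof does not rely on any result of that paper.

Finally, in Section~\ref{sec:examples} we note that ccs means closure under
chains in products. This gives a two-line replacement for the transfinite
induction of \cite[Proposition~7.6]{IMMRWb}. The results of~\cite{IMMRWb} on the
combinatorics and the Borel complexity of $\pw$ are not considered here.

\section{Preliminaries}

All linear orders are nonempty, and all classes of them are closed under
isomorphism. We write $A\preceq C$ if $A$ embeds into $C$. For subsets $S,T$ of
a linear order, $S<T$ means that $s<t$ for all $s\in S$ and $t\in T$, and
$S\leq T$ is defined likewise.

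A set $S\subseteq C$ is \textbf{convex} in $C$ if it contains the interval
$[x,y]_C$ whenever $x,y\in S$. The \textbf{convex hull} of $S$ in $C$ is the set
of all $z\in C$ such that $x\leq z\leq y$ for some $x,y\in S$. The relations
$S<T$ and $S\leq T$ clearly pass to convex hulls. A \textbf{$K$-convex
partition} of $A$, where $K$ is a linear order, is a partition $(A_k)_{k\in K}$
of $A$ into nonempty sets such that $A_{k_0}<A_{k_1}$ whenever $k_0<k_1$.

Sums and products are as in~\cite{Ros82}. Thus $\sum_{k\in K}L_k$ consists of
the pairs $(x,k)$ with $x\in L_k$, compared first by their second coordinate,
and $LK=\sum_{k\in K}L$. The one-point order is $\1$, and $\omega^*$ is the
order of the negative integers. For an infinite cardinal $\kappa$, we let
$\Lin_\kappa$ be the class of linear orders of size at most $\kappa$, and
$\LO_\kappa$ the class of those of size exactly $\kappa$.

\section{The ccs property}\label{sec:ccs}

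Throughout, $\L$ is a nonempty downward $\preceq$-closed class of linear orders.
We first recall the two notions from~\cite{IMMRWb} that the theorem relates.

\begin{defn}
We write $A\pw C$ if for some $K\in\L$ there are a $K$-convex partition
$(A_k)_{k\in K}$ of $A$ and an embedding $f\colon A\to C$ such that every
$f(A_k)$ is convex in $C$.
\end{defn}

\begin{defn}
Let $K,K'$ be linear orders, and let $(K'_k)_{k\in K}$ be nonempty convex
subsets of $K'$ with $K'_{k_0}\leq K'_{k_1}$ whenever $k_0<k_1$. We call
\[
M=\sum_{k\in K}K'_k=\{(k',k)\mid k\in K,\ k'\in K'_k\}
\]
a \textbf{convex sum} over $K,K'$. The class $\L$ is \textbf{ccs} if it contains
all convex sums over $K,K'$ for all $K,K'\in\L$.
\end{defn}

Notice that both coordinates are nondecreasing along a convex sum.

Our first lemma splits an embedding whose pieces are indexed by a convex sum
into two steps.

\begin{lem}\label{lem:interpolation}
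Let $M$ be a convex sum over $K,K'\in\L$. Suppose that a suborder $A$ of $C$ has
an $M$-convex partition $(A_m)_{m\in M}$ whose pieces are convex in $C$. Then
$A\pw B\pw C$ for some $B$ with $A\subseteq B\subseteq C$.
\end{lem}

\begin{proof}
For $x\in A_{(k',k)}$ put $p(x)=k$ and $q(x)=k'$. Both maps are nondecreasing on
$A$, and points with the same $p$ and the same $q$ lie in the same $A_m$. Let
$B$ be the union of the convex hulls in $C$ of the fibres of $q$. These hulls
form a convex partition of $B$ indexed by $q(A)\subseteq K'$, so $B\pw C$.

The fibres of $p$ form a $K$-convex partition of $A$, so to get $A\pw B$ it
suffices to show that they are convex in $B$. Let $x\leq z\leq y$, where
$z\in B$, $x,y\in A$ and $p(x)=p(y)$. As $z\in B$, there are $u,v\in A$ with
$u\leq z\leq v$ and $q(u)=q(v)$. The points $\max\{x,u\}$ and $\min\{y,v\}$ lie
in both $[x,y]_A$ and $[u,v]_A$. Hence they have the same $p$, namely $p(x)$,
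and the same $q$, so they lie in one $A_m$. Since $z$ is between them and $A_m$
is convex in $C$, we get $z\in A_m$. Thus $z\in A$ and $p(z)=p(x)$.
\end{proof}

Our second lemma recovers $\L$ from $\pw$. Fix an infinite cardinal $\kappa$ and
let
\[
Z=\omega^*+\kappa=\{\dots,-2,-1\}\cup\kappa ,
\]
so that $Z=\zeta$ when $\kappa=\aleph_0$. The order $Z$ has no minimum, each of
its points has an immediate successor, and each interval $[x,y]_Z$ has size less
than $\kappa$. For a linear order $M$, we view $(Z+\1)M$ as $ZM$ with a
\textbf{separator} added right after each \textbf{block} $Z\times\{m\}$. Since
$Z$ has no minimum, no separator has an immediate successor.

\begin{lem}\label{lem:recovery}
For every linear order $M$, we have $ZM\pw(Z+\1)M$ if and only if $M\in\L$.
\end{lem}

\begin{proof}
If $M\in\L$, use the inclusion map and the partition into blocks.

Conversely, let $J\in\L$, $(A_j)_{j\in J}$ and $f$ witness $ZM\pw(Z+\1)M$. Send
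each $m\in M$ to the index of the piece containing $(0,m)$. This map $M\to J$ is
nondecreasing, so it suffices to show that it is injective.

Suppose that $a=(0,m)$ and $c=(0,n)$ lie in the same piece, with $m<n$, and let
$b=(-1,n)$. Then $f$ maps $[a,c]$ isomorphically onto $[f(a),f(c)]$. Every point
of $[a,b]$ has an immediate successor in $[a,c]$, so every point of
$[f(a),f(b)]$ has an immediate successor. Therefore $[f(a),f(b)]$ contains no
separator. It thus lies in a single block, and has size less than $\kappa$. This
is impossible, because $[a,b]$ contains $\kappa\times\{m\}$.
\end{proof}

We can now prove the criterion. The case $\kappa=\aleph_0$ gives
\cite[Theorem~3.9]{IMMRWb}, and the case $\kappa^{<\kappa}=\kappa$ is
\cite[Theorem~8.17]{IMMRWb}.

\begin{thm}\label{thm:main}
For every infinite cardinal $\kappa$ and every nonempty downward
$\preceq$-closed class $\L\subseteq\Lin_\kappa$, these conditions are
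equivalent:
\begin{enumerate}[label={\upshape(\roman*)},leftmargin=2pc]
\item\label{i} $\L$ is ccs;
\item\label{ii} $\pw$ is transitive on all linear orders;
\item\label{iii} $\pw$ is transitive on $\Lin_\kappa$;
\item\label{iv} $\pw$ is transitive on $\LO_\kappa$.
\end{enumerate}
\end{thm}

\begin{proof}
\ref{i}$\Rightarrow$\ref{ii} (as in~\cite{IMMRWb}). Let $A\pw B\pw C$, with
partitions $(A_k)_{k\in K}$ and $(B_{k'})_{k'\in K'}$, where $K,K'\in\L$. We may
assume that the embeddings are inclusions. Put
$K'_k=\{k'\in K'\mid A_k\cap B_{k'}\neq\emptyset\}$. This set is nonempty, it is
convex because $A_k$ is convex in $B$, and $A_{k_0}<A_{k_1}$ gives
$K'_{k_0}\leq K'_{k_1}$. Hence $M=\sum_{k\in K}K'_k\in\L$. The sets
$A_k\cap B_{k'}$, for $(k',k)\in M$, form an $M$-convex partition of $A$. Each
is convex in $B_{k'}$, which is convex in $C$. So $A\pw C$.

\ref{ii}$\Rightarrow$\ref{iii}$\Rightarrow$\ref{iv} is trivial.

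\ref{iv}$\Rightarrow$\ref{i}. Let $M$ be a convex sum over $K,K'\in\L$. Applying
Lemma~\ref{lem:interpolation} to the partition of $ZM$ into blocks, we find $B$
with $ZM\subseteq B\subseteq(Z+\1)M$ and
\[
ZM\pw B\pw(Z+\1)M .
\]
All three orders have size $\kappa$, since $|M|\leq|K'\times K|\leq\kappa$. By
transitivity $ZM\pw(Z+\1)M$, and so $M\in\L$ by Lemma~\ref{lem:recovery}.
\end{proof}

\begin{remark}
The bound on the size of the members of $\L$ served only to place the three
orders in $\LO_\kappa$. The same proof thus shows that \ref{i} and \ref{ii} are
equivalent for every nonempty downward $\preceq$-closed class, even a proper
one.
\end{remark}

Lemma~\ref{lem:recovery} also removes the cardinality assumptions from
\cite[Propositions~3.5 and~8.16]{IMMRWb}.

\begin{cor}
If $\L$ and $\L'$ are nonempty and downward $\preceq$-closed, then
${\pw}\subseteq{\trianglelefteq^{\L'}}$ if and only if $\L\subseteq\L'$.
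\end{cor}

\begin{proof}
One direction is trivial. For the other, let $M\in\L$ and apply
Lemma~\ref{lem:recovery} first to $\L$ and then to $\L'$.
\end{proof}

\section{Examples of ccs families}\label{sec:examples}

Section~9 of~\cite{IMMRWb} asks for a form of the ccs property that is easier to
check. The proof of Lemma~\ref{lem:interpolation} used only that both
coordinates are nondecreasing along $M$, and this suggests one. We give
$K'\times K$ the coordinatewise partial order.

\begin{prop}\label{prop:chains}
The class $\L$ is ccs if and only if, for all $K,K'\in\L$, every nonempty chain
in $K'\times K$ belongs to $\L$.
\end{prop}

\begin{proof}
Every convex sum over $K,K'$ is such a chain. Conversely, let $N$ be a nonempty
chain in $K'\times K$, and let $K_0\in\L$ be its projection to $K$. For
$k\in K_0$, let $K'_k$ be the convex hull in $K'$ of $\{k'\mid(k',k)\in N\}$. As
$N$ is a chain, $K'_{k_0}\leq K'_{k_1}$ whenever $k_0<k_1$. So $N$ is a suborder
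of the convex sum $\sum_{k\in K_0}K'_k$.
\end{proof}

\begin{cor}\label{cor:operation}
Suppose that the linear order $S$ carries a binary operation which is strictly
increasing in each argument. Then $\L_{\preceq S}=\{L\mid L\preceq S\}$ is ccs.
\end{cor}

\begin{proof}
If $K,K'\subseteq S$, the operation is strictly increasing along every chain in
$K'\times K$, and therefore embeds that chain into $S$.
\end{proof}

\begin{exmp}
Corollary~\ref{cor:operation} applies to every linearly ordered abelian group.
For an ordinal $\gamma$, let $\Z^\gamma$ be the set of finitely supported maps
$\gamma\to\Z$, compared at the largest argument where they differ. It is such a
group under pointwise addition, so $\L_{\preceq\Z^\gamma}$ is ccs. For countable
$\gamma$ this is \cite[Proposition~7.6]{IMMRWb}.
\end{exmp}

\begin{exmp}
The natural sum $\oplus$ of ordinals, which adds Cantor normal forms
coefficientwise, is strictly increasing in each argument, and each
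$\omega^\delta$ is closed under it. Hence $\L_{\preceq\omega^\delta}$ is ccs.
For $\delta>0$ so is the class of well-orders of type less than $\omega^\delta$,
since $\oplus$ embeds any chain in $\alpha\times\beta$ into $\alpha\oplus\beta$.
For countable $\delta$ these are the positive cases of
\cite[Proposition~7.8]{IMMRWb}, whose proof also uses the natural sum.
\end{exmp}

\section{Open problems}

Proposition~\ref{prop:chains} helps to verify that a given class is ccs, but it
does not list the ccs classes. By Laver's theorem~\cite{Lav71} the countable
linear orders are well quasi-ordered by $\preceq$. Each downward closed class of
them is therefore described by finitely many forbidden suborders.

\begin{question}
Which finite sets of forbidden suborders describe ccs classes of countable
linear orders?
\end{question}

\begin{thebibliography}{IMMRW23b}

\bibitem[IMMRW23a]{IMMRWa}
M.~Iannella, A.~Marcone, L.~Motto~Ros, and V.~Weinstein.
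\newblock Convex embeddability and knots.
\newblock 2023. arXiv:2309.09910.

\bibitem[IMMRW23b]{IMMRWb}
M.~Iannella, A.~Marcone, L.~Motto~Ros, and V.~Weinstein.
\newblock Piecewise convex embeddability on linear orders.
\newblock 2023. arXiv:2312.01198. Statement numbers refer to the version of
December~2, 2023.

\bibitem[Lav71]{Lav71}
R.~Laver.
\newblock On Fra\"{\i}ss\'e's order type conjecture.
\newblock {\em Ann. of Math. (2)}, 93:89--111, 1971.

\bibitem[Ros82]{Ros82}
J.~G. Rosenstein.
\newblock {\em Linear orderings}, volume~98 of {\em Pure and Applied
Mathematics}.
\newblock Academic Press, 1982.

\end{thebibliography}

\end{document}
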